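\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\H{\mathcal H}
\def\p{\partial}
\def\e{\epsilon}
\def\inter{\text{int}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\re}{Re}
\newcommand{\pair}[1]{\left\langle #1 \right\rangle}
\newcommand{\norm}[1]{\|#1\|}

\title[H\"older stability without visibility for PAT]{H\"older stability without visibility for thin sources in Photoacoustic tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study Photoacoustic tomography with detectors on a small part of the boundary, so that the visibility condition fails. We show that a non-negative source on an unknown one-dimensional set, such as a network of vessels, is determined with H\"older stability among all non-negative sources, provided that each point is joined to the detectors by one ray. The set is only required to satisfy a covering bound. There is a corresponding result in each dimension, the covering bound cannot be relaxed by a logarithm, and the H\"older exponent has the optimal order. We deduce algebraic error bounds for back and forth nudging with a positivity constraint.
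\end{abstract}
\maketitle

\section{Introduction}

Photoacoustic tomography (PAT) forms an image of tissue from the sound that is emitted when a short pulse of light is absorbed. Blood is the dominant absorber in many applications. The initial pressure is then non-negative and concentrated near a one-dimensional set, the network of vessels. Moreover, the detectors can often be placed only on one side of the tissue.

Following Chervova and Oksanen \cite{CO}, we model a reflecting detector array by a bounded open subset $\Gamma$ of the boundary of a smooth domain $\Omega \subset \R^n$, which may be unbounded. If $c$ is the speed of sound, the pressure satisfies
\begin{align}
\label{eq_PAT}
\begin{cases}
\p_t^2 u - c^2 \Delta u = 0, &\text{in $(0,T) \times \Omega$},
\\
\p_\nu u = 0, &\text{in $(0,T) \times \p \Omega$},
\\
u|_{t=0} = f,\ \p_t u|_{t=0} = 0, &\text{in $\Omega$},
\end{cases}
\end{align}
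and the problem is to:
\begin{itemize}
\item[(P)] Recover $f$ from a noisy measurement of $u|_{(0,T) \times \Gamma}$.
\end{itemize}

The theory of (P) is a dichotomy. The source is uniquely determined if the travel time from each of its points to $\Gamma$ is less than $T$. It is stably determined if \emph{every} geodesic through each of its points reaches $\Gamma$ transversally within this time. The latter assumption is called the visibility condition. When some geodesic stays away from the detectors, there is no H\"older estimate in any Sobolev norms. For a flat array and a constant speed, the visibility condition holds nowhere. For instance, the singularities along a straight vessel perpendicular to the array travel parallel to the array and are never recorded. This is known as the limited view problem.

In this paper we show that, for non-negative sources on one-dimensional sets, \emph{one} geodesic through each point is enough for H\"older stability. In a half space with constant speed, this holds for an arbitrarily small $\Gamma$ as soon as the travel time is less than $T$. The set is unknown. It may branch, accumulate or be purely unrectifiable, and the measure on it is arbitrary. The competing source is only assumed to be non-negative, so the estimate applies to any reconstruction that fits the data and respects the sign.

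More generally, sources on $k$-dimensional sets are stably determined if a $k$-dimensional space of directions is visible at each point. This gives a scale of conditions between the two ends of the dichotomy. We also show that the assumption on the size of the set is sharp.

\subsection{Previous literature}

Uniqueness for (P) follows from Tataru's theorem \cite{Tataru}, see \cite{CO, SU}. For the role of visibility in PAT we refer to \cite{SU, XWAK}. It is a local form of the geometric control condition \cite{BLR}, and the failure of H\"older estimates in its absence is shown in \cite{Nguyen}. Logarithmic estimates hold without visibility \cite{BKL, LL}, and in general they cannot be improved \cite{Lebeau}. See \cite{KRS} for the mechanisms behind such instability.

The closest work to the present one is \cite{CO}. It adapts the back and forth nudging of \cite{AB} to (P), as does \cite{NK} in a closed cavity. The iteration in \cite{CO} converges exponentially under the visibility condition. Under the travel time condition alone it is shown to converge for exact data, with no rate.

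Positivity is widely used in limited view computations. A version of iterative time reversal with a positivity constraint was proposed in \cite{ABCLT}, and the reduction of limited view artifacts by non-negative least squares is reported, for example, in \cite{HKP}. H\"older or Lipschitz stability for severely ill-posed problems is known when the unknown has finitely many parameters \cite{AAS, Carstea}, and for certain homogeneous objects in X-ray tomography \cite[Ch. VI]{Natterer}. The stabilizing effect of positivity on sparse objects goes back at least to \cite{DJHS}, and there are quantitative results for finitely many point sources \cite{ETTTT, MC}. We are not aware of an earlier H\"older estimate for sources on unknown curves with invisible singularities, even for a constant speed.

The proof borrows three ideas. The first is Markov's one-sided approximation by Hermite interpolation, see \cite{KS}. The second is the use of quantitative unique continuation at every scale, as in the fractal uncertainty principle \cite{BD}. The third is that a measure whose spectrum or wave front set avoids a conic neighbourhood of a $k$-plane can be studied through its projections to that plane. In \cite{AW, RW}, and for differential constraints in \cite{ADHR}, this is used to show that the measure has dimension at least $k$. We need a quantitative estimate at the critical dimension $k$, where such measures do exist.

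\section{Statement of the results}

Let $(M,g)$ be a smooth, connected and complete Riemannian manifold with boundary, of dimension $n \ge 2$, and let $d$ be its distance function. Let $\mu \in C^\infty(M)$ be strictly positive and write $\Delta_{g,\mu} u = \mu^{-1} \Div(\mu \nabla u)$. Integrals of functions over $M$ and $\p M$ are taken with respect to $\mu$ times the Riemannian measure, and functions are identified with measures in this way. We consider
\begin{align}
\label{eq_wave}
\begin{cases}
\p_t^2 u - \Delta_{g,\mu} u = 0, &\text{in $\R \times M$},
\\
\p_\nu u = 0, &\text{in $\R \times \p M$},
\\
u|_{t=0} = f,\ \p_t u|_{t=0} = 0, &\text{in $M$},
\end{cases}
\end{align}
which reduces to (\ref{eq_PAT}) when $g = c^{-2} dx^2$ and $\mu = c^{n-2}$. Fix $T > 0$ and a bounded open set $\Gamma \subset \p M$, and define
$$
\Lambda f = u|_\Sigma, \quad \Sigma = (0,T) \times \Gamma.
$$
This makes sense for each distribution $f$ with compact support in $M^\inter$, see Lemma \ref{lem_direct}. Data errors are measured in $H^{-s}(\Sigma)$, the dual of $C_0^\infty(\Sigma)$ with the $H^s$ norm, and $s$ may be as large as we like. Sources are compared in the flat norm
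$$
\norm{f}_\flat = \sup \{ \pair{f, \phi};\ |\phi| \le 1,\ \text{$\phi$ is $1$-Lipschitz} \}.
$$
On probability measures in a compact set, it is equivalent to the Wasserstein distance $W_1$.

Let $L \ge 1$. We say that a non-empty compact set $E$ is \emph{$(k,L)$-thin} if for all $x$ and all $0 < r \le R$,
\begin{align}
\label{thin}
\text{$E \cap B(x,R)$ can be covered by at most $L (R/r)^k$ balls of radius $r$.}
\end{align}
Compact subsets of Ahlfors $k$-regular sets are thin. So is any union of $J$ compact Lipschitz graphs of dimension $k$, with $L$ proportional to $J$, no matter how the graphs meet. A connected compact set whose length in each ball of radius $R$ is at most $LR$ is $(1,3L)$-thin.

A covector $(x,\xi) \in T^* M^\inter \setminus 0$ determines two unit speed geodesics starting from $x$, with directions $\pm \xi$. We call $(x,\xi)$ \emph{visible} if one of them hits $\Gamma$ transversally at a time less than $T$, either directly or after finitely many transversal reflections from $\p M$. The visible covectors form an open conic set. For a compact set $K_0 \subset M^\inter$ we consider the condition
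\begin{itemize}
\item[(VC$_k$)] For each $x \in K_0$ there is a $k$-dimensional subspace of $T_x^* M$ whose non-zero elements are all visible.
\end{itemize}
The visibility condition of \cite{CO} is (VC$_n$), with direct rays only. The condition (VC$_1$) asks for a single ray from each point.

\begin{theorem}
\label{th_stable}
Let $1 \le k \le n-1$ and let $K_0 \subset K \subset M^\inter$ be compact. Suppose that $d(x,\Gamma) < T$ for all $x \in K$ and that $K_0$ satisfies (VC$_k$). For each $s \in \N$ there is $\alpha_0 \in (0,1)$ with the following property. For each $L \ge 1$ there is $C > 0$ such that
\begin{align}
\label{main}
\norm{f - \tilde f}_\flat \le C (\delta^{\alpha_0/L} + \delta),
\quad
\delta = \norm{\Lambda f - \Lambda \tilde f}_{H^{-s}(\Sigma)} + \int d(x,E)\, df(x),
\end{align}
for all $(k,L)$-thin sets $E \subset K_0$ and all finite non-negative measures $f$, $\tilde f$ on $K$ with $f(K) \le 1$.
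\end{theorem}

The constants do not depend on $E$, and $\tilde f$ need not be thin. If $f$ is supported on $E$, then $\delta$ is just the data error. If $f$ is supported in vessels of radius $r$ around $E$, then the last term in $\delta$ is at most $r$.

Our second result concerns the time reversal iteration of \cite{CO}, with the projection changed so that it enforces positivity. Let $\H(K)$ be the space of real functions in $H^1(M)$ supported in $K$, with the norm $\norm{\phi}_*^2 = \frac 1 2 \int_M |\nabla \phi|^2$. For $\phi \in H^1(M)$, let $P_+ \phi$ be the non-negative element of $\H(K)$ closest to $\phi$ with respect to $\norm{\cdot}_*$. Choose a non-negative $\chi_0 \in C_0^\infty(\p M)$ with $\{\chi_0 > 0\} = \Gamma$. Given $\phi \in \H(K)$ and data $m$ with $\p_t m \in L^2(\Sigma)$, let $v$ and $\tilde v$ solve the wave equation in $(0,T) \times M$ with
\begin{align}
\label{nudging}
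\begin{aligned}
\p_\nu v + \chi_0 \p_t v &= \chi_0 \p_t m,
& (v, \p_t v)|_{t=0} &= (\phi, 0),
\\
\p_\nu \tilde v - \chi_0 \p_t \tilde v &= -\chi_0 \p_t m,
& (\tilde v, \p_t \tilde v)|_{t=T} &= (v, \p_t v)|_{t=T}.
\end{aligned}
\end{align}
The nudging map is $\mathcal N(\phi; m) = \tilde v|_{t=0}$, and the iteration is
$$
f_0 = 0, \quad f_{j+1} = P_+ \mathcal N(f_j; m).
$$
It uses neither $E$ nor $L$.

\begin{theorem}
\label{th_iteration}
Let $k$, $K_0$ and $K$ be as in Theorem \ref{th_stable}. There is $\alpha_0 \in (0,1)$, and for each $L \ge 1$ there is $C > 0$, such that the following holds. Let $f \in \H(K)$ be non-negative with $\int_M f \le 1$, and let $E \subset K_0$ be $(k,L)$-thin. Then for $j = 1,2,\dots$,
$$
\norm{f_j - f}_\flat \le C \left( \delta_j^{\alpha_0/L} + \delta_j + j \norm{\p_t (m - \Lambda f)}_{L^2(\Sigma)} \right),
\quad
\delta_j = \frac{\norm{f}_*}{\sqrt j} + \int_M d(\cdot,E) f.
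$$
\end{theorem}

Thus vessels of radius $r$, with energy polynomial in $1/r$, are recovered up to an error $O(r^{\alpha_0/L})$. The number of iterations and the precision required of the data are both polynomial in $1/r$.

Our third result shows that Theorem \ref{th_stable} is sharp. We call a covector \emph{hidden} if no generalized geodesic through it, in the sense of \cite{MS}, meets $\overline \Gamma$ at a time $t \in [-T,T]$.

\begin{theorem}
\label{th_unstable}
Let $0 \le k \le n-1$ and $x_0 \in M^\inter$. Suppose that $T_{x_0}^* M$ has a subspace of dimension $n-k$ whose non-zero elements are all hidden. Then each neighbourhood of $x_0$ contains a compact set $E_*$ such that, for some $C_* \ge 1$:
\begin{itemize}
\item[(i)] $E_*$ satisfies (\ref{thin}) with $L$ replaced by $C_* \log(2R/r)$.
\item[(ii)] For each integer $J \ge 1$, and for a sequence of $h \to 0$, there are probability measures $f_h$ and $\tilde f_h$, supported in a $(k, C_* J)$-thin subset of $E_*$, that satisfy
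$$
\norm{f_h - \tilde f_h}_\flat \ge h / C_J,
\quad
\norm{\Lambda f_h - \Lambda \tilde f_h}_{C^s(\Sigma)} \le C_{J,s} h^J, \quad s \in \N.
$$
\end{itemize}
\end{theorem}

In a half space with constant speed, the covectors parallel to the boundary are hidden, and Theorems \ref{th_stable} and \ref{th_unstable} both apply with $k=1$. For $k \ge 2$ the same is true near the axis of a cylinder $B^k \times \R^{n-k}$, with $\Gamma$ a surrounding band and $T$ large. In these cases the best exponent in (\ref{main}) is comparable to $1/L$, and no H\"older estimate survives if (\ref{thin}) is weakened by a logarithm. When $k = 0$, the set $E_*$ is $(1,L)$-thin for some $L$. Hence (\ref{main}) fails near a point from which no ray reaches $\overline \Gamma$. In this sense (VC$_1$) is necessary, up to glancing rays and rays that arrive at the edge of $\Sigma$. We do not claim that (VC$_k$) is necessary when $1 < k < n$.

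\begin{remark}
Point masses are supported on thin sets. If a bounded linear reconstruction had the accuracy (\ref{main}) for them, then by convexity it would have the same accuracy for all probability measures. In the above examples this is excluded by Theorem \ref{th_unstable}. A nonlinear step, such as $P_+$, is therefore needed.
\end{remark}

Let us explain informally why Theorem \ref{th_stable} holds. Write $x = (y,z) \in \R^k \times \R^{n-k}$ and suppose that the directions dual to $y$ are visible. The data then give, up to smooth errors, the moments of $f$ on the slices $y = \text{const}$. A typical slice meets a thin set in few points, and a non-negative measure with $J$ atoms is determined, among all non-negative measures, by its moments of order at most $2J$. The exceptional slices are reached by analytic continuation, because the invisible part of $f$ depends analytically on the slice. We carry this out at each position and scale. Each halving of the scale costs a fixed factor, and so the total loss is polynomial.

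\section{Unique continuation and visible frequencies}

By finite speed of propagation, we may modify $M$ far from $K \cup \Gamma$, and we assume from now on that $M$ is compact. For a distribution $F$ supported in a compact set $K \subset M^\inter$, we write $\norm{F}_{-N}$ for its norm in the dual of $H^N(M)$. The total variation of a measure $F$ is denoted by $|F|$.

\begin{lemma}
\label{lem_direct}
Let $N \ge 1$ be odd, and let $u$ solve (\ref{eq_wave}) with $f = F$. Then
$$
\norm{\Lambda F}_{H^{-N-1}(\Sigma)} \le C \norm{F}_{-N},
\quad
|\pair{u, G}| \le C \norm{F}_{-N} \norm{G}_{H^{N+1}((0,T) \times M)}
$$
for all $G \in C^\infty([0,T] \times M)$ vanishing near $t = 0$ and $t = T$. If $d(x,\Gamma) < T$ on $K$ and $\Lambda F = 0$, then $F = 0$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be $-\Delta_{g,\mu}$ with the Neumann condition, and write $N = 2l - 1$. The domain of $(1+\mathcal A)^{N/2}$ embeds in $H^N(M)$, and that of $(1+\mathcal A)^{1/2}$ is $H^1(M)$. Hence $u_l(t) = \cos(t \sqrt{\mathcal A}) (1+\mathcal A)^{-l} F$ is bounded in $H^1(M)$ by $C\norm{F}_{-N}$. We have $u = (1-\p_t^2)^l u_l$. This formula defines the trace of $u$ on $\R \times \p M$ and gives both estimates.

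The trace of $u$ is even in $t$ and vanishes for small $|t|$. So if $\Lambda F = 0$, it vanishes on $(-T,T) \times \Gamma$. The convolution of $u$ in time with a mollifier supported in $(-\e,\e)$ is a smooth solution with zero Cauchy data on $(-T+\e, T-\e) \times \Gamma$. By Tataru's theorem, in the form \cite[Th. 3.16]{KKL}, such a solution vanishes where $d(x,\Gamma) < T - \e - |t|$. Setting $t = 0$ and letting $\e \to 0$ gives $F = 0$.
\end{proof}

We will use the propagation of singularities theorem \cite{MS}. It says that a solution of the Neumann problem, with initial data compactly supported in the interior, is smooth up to the boundary away from the generalized geodesics issued from its wave front set at $t=0$. As long as these meet the boundary transversally, they are the usual reflected geodesics. Moreover, a limit of generalized geodesics is a generalized geodesic \cite[Sec. 24.3]{Hormander}.

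In the next lemma it is important that no derivatives of $\psi$ appear in the last term.

\begin{lemma}
\label{lem_microlocal}
Let $U \subset M^\inter$ be a coordinate neighbourhood and $\varphi \in C_0^\infty(U)$. Let $V \subset \R^n$ be a closed cone such that all the covectors in $\supp(\varphi) \times (V \setminus 0)$ are visible. For $s, N \in \N$ there is $C > 0$ such that
$$
|\pair{F, \varphi \psi}| \le C \norm{\Lambda F}_{H^{-s}(\Sigma)} \norm{\psi}_{H^{s+1}} + C \norm{F}_{-N} \norm{\psi}_{L^2}
$$
for all $F$ supported in $K$ and all $\psi \in H^\infty(\R^n)$ with $\supp(\hat \psi) \subset V$.
\end{lemma}
\begin{proof}
Let $(x_0,\xi_0) \in T^* U$ be visible, and let $t_0 < T$ be the first time at which the corresponding ray hits $\Gamma$, say at $y_0$. We enlarge $M$ to a compact manifold $\tilde M$ by pushing the boundary outwards in a small neighbourhood of $y_0$, relatively compact in $\Gamma$, and we extend $g$ and $\mu$ smoothly. By transversality there are $t_0 < t_1 < t_2 < T$ and a conic neighbourhood $\mathcal U$ of $(x_0,\xi_0)$ such that the corresponding rays of $\tilde M$ issued from $\mathcal U$ lie in $\tilde M \setminus M$ for $t \in [t_1,t_2]$.

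Let $P$ be a pseudodifferential operator of order zero with $\WF(P) \subset \mathcal U$ and with kernel compactly supported in $U \times U$. Let $Q$ be a properly supported parametrix in $U$ of $\pm i (-\Delta_{g,\mu})^{1/2}$. For $\psi \in L^2(\R^n)$, let $w$ solve the Neumann problem for the wave equation on $\tilde M$ with
$$
w|_{t=0} = Q P(\varphi \psi), \quad \p_t w|_{t=0} = P(\varphi \psi).
$$
For small times $w$ is a half wave, modulo a smooth function. We choose the sign so that its singularities follow the above rays, and not the opposite ones. Then $w$ is smooth on $[t_1,t_2] \times M$.

Choose $\chi \in C^\infty(\R)$ with $\chi = 1$ for $t \le t_1$ and $\chi = 0$ for $t \ge t_2$, and set
$$
G = [\p_t^2, \chi] w|_{(0,T) \times M}, \quad h = \chi \p_\nu w|_{(0,T) \times \p M}.
$$
By the closed graph theorem, each Sobolev norm of $G$ is bounded by $C \norm{\psi}_{L^2}$. Suppose now that $\psi \in H^\infty(\R^n)$. Then $w$ is smooth, since its initial data are supported in the interior. The function $h$ vanishes for small $t$, for $t \ge t_2$, and on the part of the boundary that was not moved. Thus $h \in C_0^\infty(\Sigma)$, and
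$$
\norm{h}_{H^s(\Sigma)} \le C \norm{w}_{H^{s+2}((0,T) \times \tilde M)} \le C \norm{\psi}_{H^{s+1}}.
$$
Green's formula for $u$ and $\chi w$ on $(0,T) \times M$ reads
$$
\pair{F, P(\varphi \psi)} = -\pair{\Lambda F, h} - \pair{u, G}.
$$
It holds for smooth $F$, and then for distributions by Lemma \ref{lem_direct}. The same lemma now gives the claimed bound for $\pair{F, P(\varphi\psi)}$.

Finally, choose finitely many such operators $P_j$ so that $1 - \sum P_j$ is smoothing in a conic neighbourhood of $\supp(\varphi) \times (V \setminus 0)$. If $\psi \in L^2$ and $\supp(\hat\psi) \subset V$, then $(1 - \sum P_j)(\varphi \psi)$ is smooth. Its $H^N$ norm is bounded by $C\norm{\psi}_{L^2}$, again by the closed graph theorem.
\end{proof}

\section{An uncertainty principle for thin sets}

In this section we work in $\R^n = \R^k \times \R^{n-k}$, with $1 \le k \le n-1$, and write $x = (y,z)$ and $\xi = (\eta,\zeta)$. The Fourier transform is unitary, and
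\begin{align}
\label{cone}
V = \{ (\eta,\zeta);\ |\zeta| \le \kappa |\eta| \}, \quad 0 < \kappa \le 1.
\end{align}

We use Vessella's estimate for propagation of smallness \cite{Vessella}, see also \cite[Th. 4]{AEWZ}. Together with the Cauchy estimates, it gives the following. Let $\mathbb B$ be the unit ball of $\C^D$ and let $\mathbb B_0$ be the ball of radius $1/4$ in $\R^D$. There are $C > 0$ and $\theta \in (0,1)$, depending only on $D$, such that
\begin{align}
\label{vessella}
|H(0)| \le C \norm{H}_{L^2(\mathbb B)}^{1-\theta} \norm{H}_{L^1(\mathcal G)}^\theta
\end{align}
whenever $H$ is holomorphic in $\mathbb B$ and $\mathcal G \subset \mathbb B_0$ has at least half the measure of $\mathbb B_0$. We take $D = k + k(n-k)$, and define $\lambda > 2$ and $\tau \in (0,1/2)$ by
\begin{align}
\label{lambda}
2^{1-\theta} \lambda^{-\theta} = \frac 1 2, \quad \tau = \frac 1 {4 \lambda^2}.
\end{align}
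Let $\mathcal C$ be the circle $|\omega - \tau| = \tau/2$ in $\C$, and let $d\omega$ be its normalized arc length.

The first lemma encloses a Gaussian between two superpositions of wider Gaussians. Its bound does not depend on the separation of the points.

\begin{lemma}
\label{lem_onesided}
Let $\beta \ge 1$ and let $z_1, \dots, z_J \in \R^{n-k}$, not necessarily distinct, satisfy
\begin{align}
\label{sparse}
\frac 1 \beta + \sum_{j=1}^J \frac 1 {\beta + |z_j|^2} \le \frac \tau {50}.
\end{align}
Then there are real functions $\psi_\pm$ such that $\psi_-(z) \le e^{-|z|^2} \le \psi_+(z)$ on $\R^{n-k}$, with equality at each $z_j$, and
$$
\psi_\pm(z) = \int_{\mathcal C} e^{-\omega |z|^2} Q_\pm(\omega)\, d\omega, \quad |Q_\pm| \le e^{2\beta}.
$$
\end{lemma}
\begin{proof}
Put $w_j = (1-\tau)|z_j|^2$. Let $p_+$ be the Hermite interpolation polynomial of $e^{-w}$ at the nodes $0, w_1, w_1, \dots, w_J, w_J$, and let $p_-$ be the one with $0$ listed once more. The remainder formula, and the alternating signs of the derivatives of $e^{-w}$, give $p_-(w) \le e^{-w} \le p_+(w)$ for $w \ge 0$. Hence the functions
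$$
\psi_\pm(z) = p_\pm((1-\tau)|z|^2)\, e^{-\tau |z|^2}
$$
satisfy the required inequalities and equalities.

Let $p$ be either polynomial, and list its nodes as $v_0 = 0, v_1, v_2, \dots$. By (\ref{sparse}), the sum $\sigma = \sum_l (\beta + v_l)^{-1}$ is at most $2\tau/25$. Newton's formula reads $p(w) = \sum_i a_i \prod_{l < i} (w - v_l)$, where $a_i$ is the divided difference of $e^{-w}$ at $v_0, \dots, v_i$. By the Hermite--Genocchi formula,
$$
|a_i| = \int_{t_l \ge 0,\ t_1 + \dots + t_i \le 1} e^{-\sum t_l v_l}\, dt
\le e^\beta \int_{t_l \ge 0} e^{-\sum t_l (\beta + v_l)}\, dt
= e^\beta \prod_{l=1}^i \frac 1 {\beta + v_l}.
$$
Therefore, for $w \in \C$,
$$
|p(w)| \le e^\beta \sum_i \frac{\beta}{\beta + v_i} \prod_{l<i} \frac{|w| + v_l}{\beta + v_l}
\le \beta \sigma e^\beta e^{\sigma |w|} \le \frac 1 2 e^{2\beta} e^{\sigma |w|}.
$$
Write $p(w) = \sum_i c_i w^i / i!$. The Cauchy estimate on the circle $|w| = i/\sigma$ gives
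$$
|c_i| \le \tfrac 1 2 e^{2\beta} (e\sigma)^i \le \tfrac 1 2 e^{2\beta} (\tau/4)^i.
$$
Thus $Q(\omega) = \sum_i c_i (1-\tau)^i (\tau - \omega)^{-i}$ is bounded by $e^{2\beta}$ on $\mathcal C$. The integral representation follows by expanding $e^{-\omega|z|^2}$ in powers of $\tau - \omega$.
\end{proof}

For $F \in C_0^\infty(\R^n)$, we measure the part of $F$ with frequencies outside $V$, at the scale $r$, by the non-increasing function
$$
b(r) = \norm{e^{-r^2 |\zeta|^2/4} \hat F}_{L^2(\R^n \setminus V)}.
$$
The next lemma is the main step of the paper.

\begin{lemma}
\label{lem_scales}
There is $C_0 = C_0(n,k,\kappa)$ with the following property. Let $\e > 0$, $L \ge 1$, and let $\mathcal P \subset \R^n$ be a finite set with
\begin{align}
\label{counting}
\#(\mathcal P \cap B(x,R)) \le L (R/\e)^k, \quad x \in \R^n,\ R \ge \e.
\end{align}
Let $F \in C_0^\infty(\R^n)$ be real, and non-negative outside $\bigcup_{p \in \mathcal P} B(p,\e)$. Then for $r \ge \e$,
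$$
b(r) \le 2^{C_0 L}\, b(r/2)^{1-\theta} \left( b(\lambda r) + \norm{\hat F}_{L^2(V)} + \e r^{-1-n/2} \norm{F}_{L^1} \right)^\theta.
$$
\end{lemma}
\begin{proof}
Replacing $F$ by $r^{n/2} F(r\,\cdot)$ and $\e$ by $\e/r$, we may assume that $r = 1$ and $\e \le 1$. Let $\beta \ge 1$ be a parameter, to be fixed below. The constants in this proof depend only on $n$, $k$ and $\kappa$. To $q = (q', q'') \in \C^k \times \C^{k \times (n-k)} = \C^D$ we associate the vector $a = \kappa \sqrt \beta\, q'$ and the matrix $B = \kappa q''/10$. For real $q$ and $\re \omega > 0$, consider the integral over a slice
$$
\mathcal S_{q,\omega} F(x) = \int_{\R^{n-k}} F(x + (a + Bz, z))\, e^{-\omega |z|^2} dz.
$$
The operator $\mathcal S_{q,\omega}$ is the Fourier multiplier with the symbol
\begin{align}
\label{symbol}
(\pi/\omega)^{(n-k)/2} \exp\left( i a \cdot \eta - \frac{(\zeta + B^t \eta) \cdot (\zeta + B^t \eta)}{4\omega} \right),
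\end{align}
where the dot product is bilinear. We split $F = F_0 + F_1$, with $\hat F_0 = 1_V \hat F$.

We begin with two estimates for the symbol. Let $\xi \notin V$ and $q \in \mathbb B$. Then
$$
|a \cdot \eta| \le \sqrt\beta |\zeta| \le 2\beta + |\zeta|^2/8, \quad |B^t \eta| \le |\zeta|/10,
$$
and the numerator in (\ref{symbol}) has real part at least $3|\zeta|^2/4$. For $\omega = 1$ the symbol is thus bounded by $C e^{2\beta} e^{-|\zeta|^2/16}$. It follows that $H_x(q) = \mathcal S_{q,1} F_1(x)$ extends holomorphically to $\mathbb B$, and that $\Phi(x) = \norm{H_x}_{L^2(\mathbb B)}$ satisfies
\begin{align}
\label{est_fine}
\norm{\Phi}_{L^2(\R^n)} \le C e^{2\beta} b(1/2).
\end{align}
Let now $q \in \mathbb B_0$ and $\omega \in \mathcal C$. Then $\re(1/\omega) \ge 2/(3\tau)$. The symbol is bounded by $C$ everywhere, and by $C e^{-\lambda^2 |\zeta|^2/4}$ outside $V$. Hence
\begin{align}
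\label{est_coarse}
\norm{\mathcal S_{q,\omega} F}_{L^2} + \norm{\mathcal S_{q,1} F_0}_{L^2} \le C b(\lambda) + C \norm{\hat F}_{L^2(V)}.
\end{align}

Next we show that most slices meet few of the balls $B(p,\e)$. Fix $x \in \R^n$, and write $p - x = (y_p, z_p)$ for $p \in \mathcal P$. For $q \in \mathbb B_0$ set
$$
\mathcal P_q = \{ p \in \mathcal P;\ |y_p - a - B z_p| \le 2\e \}.
$$
If $x + (a + Bz, z) \in B(p,\e)$, then $p \in \mathcal P_q$ and $|z - z_p| \le \e$. Let $q$ be uniformly distributed in $\mathbb B_0$. For fixed $z$, the linear map $q \mapsto a + Bz$ has $k$ orthogonal rows, each of length
$$
\ell(z) = \kappa (\beta + |z|^2/100)^{1/2}.
$$
So $|a + Bz| \le \ell(z)$, and $a + Bz$ has a probability density $\varrho_z$ bounded by $C \ell(z)^{-k}$. The probability that $p \in \mathcal P_q$ is therefore at most $C \e^k \ell(z_p)^{-k}$. It is zero unless $|y_p| \le \ell(z_p) + 2$, and in that case $\beta + |p-x|^2 \le C (\beta + |z_p|^2)$. Using (\ref{counting}) with $R = 2^j \sqrt\beta$, we obtain
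\begin{align*}
\mathbb E \sum_{p \in \mathcal P_q} \frac 1 {\beta + |z_p|^2}
&\le C \e^k \sum_{p \in \mathcal P} (\beta + |p-x|^2)^{-1-k/2}
\\&\le C L \sum_{j=0}^\infty (2^j \sqrt\beta)^k (4^j \beta)^{-1-k/2}
\le \frac{C_1 L} \beta.
\end{align*}
We now fix $\beta = 50 (1 + 2 C_1) L/\tau$. By Markov's inequality, there is a set $\mathcal G_x \subset \mathbb B_0$ of probability at least $1/2$ such that the points $z_p$, $p \in \mathcal P_q$, satisfy (\ref{sparse}) when $q \in \mathcal G_x$.

We can now use positivity. Let $q \in \mathcal G_x$, let $\psi_\pm$ be given by Lemma \ref{lem_onesided} for these points, and write $F_q(z) = F(x + (a+Bz,z))$. Then
$$
\int F_q \psi_- dz - \mathcal R \le \int F_q e^{-|z|^2} dz \le \int F_q \psi_+ dz + \mathcal R,
\quad
\mathcal R = \int_{F_q < 0} |F_q| (\psi_+ - \psi_-)\, dz.
$$
A point $z$ with $F_q(z) < 0$ lies within distance $\e$ of a zero of $\psi_+ - \psi_-$. The integral representation gives $|\nabla \psi_\pm(z)| \le C e^{2\beta} e^{-|z|}$ everywhere, and so $\psi_+ - \psi_- \le C \e e^{2\beta} e^{-|z|}$ at such a point. Since $H_x(q) = \mathcal S_{q,1} F(x) - \mathcal S_{q,1} F_0(x)$, we conclude that for $q \in \mathcal G_x$,
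\begin{align}
\label{good_slice}
|H_x(q)| \le |\mathcal S_{q,1} F_0(x)| + e^{2\beta} \int_{\mathcal C} |\mathcal S_{q,\omega} F(x)|\, d\omega + C \e e^{2\beta} \int |F_q(z)| e^{-|z|} dz.
\end{align}

Let $\Psi(x)$ be the average of the right-hand side of (\ref{good_slice}) over all $q \in \mathbb B_0$. The average of the last integral is
$$
\int_{\R^n} |F(x + (y,z))|\, \varrho_z(y) e^{-|z|}\, dy dz.
$$
The kernel $\varrho_z(y) e^{-|z|}$ is bounded by $C$ in both $L^1$ and $L^\infty$, and hence in $L^2$. So this function of $x$ has $L^2$ norm at most $C\norm{F}_{L^1}$. Together with (\ref{est_coarse}) this gives
\begin{align}
\label{est_Psi}
\norm{\Psi}_{L^2} \le C e^{2\beta} \left( b(\lambda) + \norm{\hat F}_{L^2(V)} + \e \norm{F}_{L^1} \right).
\end{align}
By (\ref{vessella}) and (\ref{good_slice}), we have $|H_x(0)| \le C \Phi(x)^{1-\theta} \Psi(x)^\theta$ for every $x$. The $L^2$ norm of $x \mapsto H_x(0)$ is $\pi^{(n-k)/2} b(1)$. The claim follows from H\"older's inequality, (\ref{est_fine}) and (\ref{est_Psi}), as $\beta$ is a constant multiple of $L$.
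\end{proof}

Fix an even, non-negative $\rho \in C_0^\infty(B(0,1/2))$ with integral one, and set $\rho_\e = \e^{-n} \rho(\cdot/\e)$.

\begin{lemma}
\label{lem_uncertainty}
There is $C_2 = C_2(n,k,\kappa) \ge n+2$ with the following property. For $L \ge 1$ and $A \ge C_2 L$ there is $C > 0$ such that
$$
\norm{F}_{H^{-A}} \le C \left( \norm{\widehat{F * \rho_\e}}_{L^2(V)} + \e |F| + \norm{F}_{H^{-A-1}} \right), \quad 0 < \e \le 1,
$$
for every compactly supported real measure $F$ on $\R^n$ that is non-negative outside some $(k,L)$-thin set.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be a maximal $\e/2$-separated subset of the thin set. A ball of radius $\e/5$ contains at most one of its points, so (\ref{counting}) holds with $5^k L$ in place of $L$. The function $F_\e = F * \rho_\e$ is non-negative outside the balls $B(p,\e)$, $p \in \mathcal P$. We apply Lemma \ref{lem_scales} to $F_\e$, with $b$ now defined by $F_\e$. Write $a = A - 1$, and choose $C_2$ so large that $a \ge 5^k C_0 L + 1$ and $a \ge n + 1$. Set
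$$
X = \sup_{0 < r \le 1} r^a b(r), \quad Y = b(1) + \norm{\hat F_\e}_{L^2(V)} + \e |F|.
$$
Since $b(r) \le \norm{F_\e}_{L^2} \le C \e^{-n/2} |F|$, the number $X$ is finite, and $r^a b(r) \le CY$ for $r \le \e$.

Let $\e \le r \le 1$. We have $r^a b(r/2) \le 2^a X$. Moreover, $r^a b(\lambda r)$ is at most $\lambda^{-a} X$ if $\lambda r \le 1$, and at most $b(1)$ otherwise. Lemma \ref{lem_scales} and (\ref{lambda}) give
$$
r^a b(r) \le 2^{a-1} (2^a X)^{1-\theta} (\lambda^{-a} X + Y)^\theta \le \frac X 2 + C X^{1-\theta} Y^\theta.
$$
Taking the supremum over $0 < r \le 1$, we find that $X \le CY$.

The $L^2$ norm of $\hat F_\e$ on $\{|\xi| \le 2^j\} \setminus V$ is at most $e^{1/4} b(2^{-j}) \le C 2^{ja} X$. Summing over dyadic shells, we get
$$
\norm{F_\e}_{H^{-A}} \le \norm{\hat F_\e}_{L^2(V)} + CX \le CY.
$$
Outside $V$ we have $|\zeta| \ge \kappa |\xi|/2$, and hence $b(1) \le C \norm{F}_{H^{-A-1}}$. Finally, $\norm{F - F_\e}_{H^{-A}} \le C \e |F|$, because $A > 1 + n/2$.
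\end{proof}

\section{The stable case}

\begin{proof}[Proof of Theorem \ref{th_stable}]
Increasing $s$ makes the claim stronger, so we assume that $s$ is even and $s > n/2 + 2$. Let $f'$ be the push forward of $f$ under a Borel map that takes each point of $K$ to a nearest point of $E$. By Lemma \ref{lem_direct} and the Sobolev embedding,
$$
\norm{\Lambda (f - f')}_{H^{-s}(\Sigma)} \le C \norm{f - f'}_\flat \le C \int d(x,E)\, df(x).
$$
It is therefore enough to consider the case that $f$ is supported in $E$. Then $F = \tilde f - f$ is non-negative outside $E$, and $\delta = \norm{\Lambda F}_{H^{-s}(\Sigma)}$.

Near a point of $K_0$, choose coordinates $(y,z)$ such that $dy^1, \dots, dy^k$ span the subspace in (VC$_k$) at that point. As visibility is an open condition, all the non-zero covectors in a cone of the form (\ref{cone}) are visible over a neighbourhood of the point. We cover $K_0$ by finitely many such neighbourhoods, and use the same $\kappa$ in all of them. Let $\varphi_0, \varphi_1, \dots, \varphi_I$ be a smooth non-negative partition of unity on $M$ such that $\varphi_0 = 0$ on $K_0$ and each $\varphi_i$, $i \ge 1$, is compactly supported in one of the neighbourhoods.

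Let $i \ge 1$. In the coordinates, $\varphi_i F$ is non-negative outside a $(k, C_3 L)$-thin set, where $C_3$ depends only on the charts. We fix $A$ to be the smallest integer with $A \ge C_2 C_3 L$. If $\norm{\psi}_{L^2} \le 1$ and $\supp(\hat\psi) \subset V$, then Lemma \ref{lem_microlocal} applies to $\psi * \rho_\e$. By duality this gives
$$
\norm{((\varphi_i F) * \rho_\e)^\wedge}_{L^2(V)} \le C \e^{-s-1} \delta + C \norm{F}_{-A-1}.
$$
We insert this in Lemma \ref{lem_uncertainty}. The remaining piece $\varphi_0 F$ is non-negative, so
$$
\norm{\varphi_0 F}_{-A} \le C |\varphi_0 F| = C \pair{F, \varphi_0} \le C \norm{F}_{-A-1}.
$$
Positivity also controls the total variation:
\begin{align}
\label{mass}
|F| \le \pair{F, 1} + 2 f(K) \le C \norm{F}_{-A-1} + 2.
\end{align}
Summing over $i$, we arrive at
\begin{align}
\label{before_cu}
\norm{F}_{-A} \le C \left( \e^{-s-1} \delta + \e + \norm{F}_{-A-1} \right), \quad 0 < \e \le 1.
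\end{align}

The last term is removed by compactness and uniqueness. We claim that for each $\gamma > 0$ there is $C_\gamma$ such that all distributions $G \in H^{-A}$ supported in $K$ satisfy
$$
\norm{G}_{-A-1} \le \gamma \norm{G}_{-A} + C_\gamma \norm{\Lambda G}_{H^{-s}(\Sigma)}.
$$
Otherwise there are $G_j$ with $\norm{G_j}_{-A-1} = 1$, $\norm{G_j}_{-A} \le 1/\gamma$ and $\Lambda G_j \to 0$. A subsequence converges in $H^{-A-1}$ to a non-zero limit. By the continuity in Lemma \ref{lem_direct}, the limit is in the kernel of $\Lambda$, and this contradicts the injectivity in the same lemma.

Taking $\gamma$ small, we improve (\ref{before_cu}) to
$$
\norm{F}_{-A} \le C (\e^{-s-1} \delta + \e), \quad 0 < \e \le 1,
$$
with $C$ independent of $E$. If $\delta \ge 1$, we take $\e = 1$, and (\ref{mass}) gives $\norm{F}_\flat \le |F| \le C \delta$. If $\delta = 0$, then $F = 0$. If $0 < \delta < 1$, we take $\e = \delta^{1/(s+2)}$ and get $\norm{F}_{-A} \le C \e$ and $|F| \le C$. A test function in the definition of the flat norm can be approximated on $K$, with uniform error $Cr$, by a function with $H^A$ norm at most $C r^{1-A}$. Choosing $r = \e^{1/A}$, we obtain
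$$
\norm{F}_\flat \le C r |F| + C r^{1-A} \norm{F}_{-A} \le C \delta^{1/(A(s+2))}.
$$
Since $A \le (C_2 C_3 + 1) L$, this proves (\ref{main}).
\end{proof}

We turn to the iteration. For $\phi \in \H(K)$, let $v_\phi$ be the forward solution in (\ref{nudging}) with $m = 0$, and set
$$
\mathcal O \phi = \sqrt{\chi_0}\, \p_t v_\phi|_\Sigma.
$$
We recall the following facts from \cite[Sec. 2--5]{CO}. The problems (\ref{nudging}) are well-posed in the energy space, and $\p_t \Lambda f \in L^2(\Sigma)$ for $f \in \H(K)$ by \cite{LT}. When $m = \Lambda f$, the differences $v - u$ and $\tilde v - u$ satisfy the boundary conditions with $m = 0$. The energy inner product of a forward and a backward solution with $m=0$ is independent of time. Finally, the energy lost by $v_\phi$ on $(0,T)$ is $\norm{\mathcal O \phi}_{L^2(\Sigma)}^2$. Consequently $\norm{\mathcal O} \le 1$, and
\begin{align}
\label{nudging_id}
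\pair{\mathcal N(\phi; \Lambda f) - f, \psi}_* = \pair{S (\phi - f), \psi}_*, \quad S = 1 - \mathcal O^* \mathcal O,
\end{align}
for all $f, \phi, \psi \in \H(K)$. Indeed, both sides equal the energy inner product of $v_{\phi - f}$ and $v_\psi$ at time $T$.

\begin{lemma}
\label{lem_comparison}
Let $\Gamma'$ be open with $\overline{\Gamma'} \subset \Gamma$, and write $\Sigma' = (0,T) \times \Gamma'$. Then $\norm{\Lambda \phi}_{H^{-1}(\Sigma')} \le C \norm{\mathcal O \phi}_{L^2(\Sigma)}$ for $\phi \in \H(K)$.
\end{lemma}
\begin{proof}
By approximation we may take $\phi \in C_0^\infty(M^\inter)$. Let $u$ solve (\ref{eq_wave}) with $f = \phi$. Given $h \in C_0^\infty(\Sigma')$, let $w$ solve the wave equation with $\p_\nu w = h$ and with zero Cauchy data at $t = T$. An integration by parts in time in the energy identity gives $\sup_t \norm{w(t)}_{H^1(M)} \le C \norm{h}_{H^1(\Sigma')}$. Green's formula for $w$ and $u - v_\phi$ yields
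$$
\int_{\Sigma'} u h = \int_{\Sigma'} v_\phi h + \int_\Sigma w \chi_0 \p_t v_\phi.
$$
The last term is bounded by $C \norm{h}_{H^1} \norm{\mathcal O \phi}_{L^2}$. So is the first term on the right, since $v_\phi$ vanishes on $\{0\} \times \p M$ and $\chi_0$ is bounded from below on $\Gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_iteration}]
By (\ref{nudging_id}) we have $P_+ \mathcal N(\phi; \Lambda f) = P_+ (f + S(\phi - f))$. As $0 \le S \le 1$, this map is $1$-Lipschitz in $\phi$. Next consider (\ref{nudging}) with $\phi = 0$ and with $m$ replaced by $m' = m - \Lambda f$. The energy of $v$ grows at the rate
$$
\int_{\p M} \chi_0 (\p_t m' - \p_t v) \p_t v \le \frac 1 4 \int_{\p M} \chi_0 |\p_t m'|^2,
$$
and the same bound holds for $\tilde v$ backward in time. By linearity, the noise changes each step by at most $C \norm{\p_t m'}_{L^2(\Sigma)}$ in $\H(K)$, and it changes $f_j$ by at most $j$ times this. So it remains to treat $m = \Lambda f$.

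In this case the iteration is a projected gradient descent, and we include the standard argument for its residual. Write $e_j = f_j - f$. The projection is characterized by
$$
\pair{S e_j - e_{j+1}, \phi - f_{j+1}}_* \le 0 \quad \text{for all non-negative $\phi \in \H(K)$}.
$$
The choice $\phi = f$ gives
$$
\norm{e_{j+1}}_*^2 \le \norm{S e_j}_*^2 \le \pair{S e_j, e_j}_* = \norm{e_j}_*^2 - \norm{\mathcal O e_j}^2,
$$
and hence $\sum_j \norm{\mathcal O e_j}^2 \le \norm{f}_*^2$. Put $d_j = e_j - e_{j+1}$. The choice $\phi = f_j$ gives $\pair{\mathcal O e_j, \mathcal O d_j} \ge \norm{d_j}_*^2$, and hence
$$
\norm{\mathcal O e_{j+1}}^2 = \norm{\mathcal O e_j}^2 - 2 \pair{\mathcal O e_j, \mathcal O d_j} + \norm{\mathcal O d_j}^2 \le \norm{\mathcal O e_j}^2.
$$
Together these imply that $\norm{\mathcal O e_j} \le j^{-1/2} \norm{f}_*$.

By compactness, the assumptions on $K$ and $K_0$ remain true for some open $\Gamma'$ with $\overline{\Gamma'} \subset \Gamma$. As $f_j \ge 0$, the claim follows from Lemma \ref{lem_comparison} and Theorem \ref{th_stable}, applied with $\Gamma'$, $s = 1$ and $\tilde f = f_j$.
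\end{proof}

\section{The unstable case}

\begin{proof}[Proof of Theorem \ref{th_unstable}]
Choose coordinates $(y,z) \in \R^k \times \R^{n-k}$, centred at $x_0$, in which the hidden subspace is $\{\eta = 0\}$. When $k = 0$ the variable $y$ is absent. Since limits of generalized geodesics are generalized geodesics, the hidden covectors form an open set. So there are a closed ball $U_0$, centred at $x_0$ and contained in the given neighbourhood, and a cone $W = \{|\eta| \le \kappa |\zeta|\}$, such that $U_0 \times (W \setminus 0)$ is hidden.

Let $\varphi \in C_0^\infty(\R^k)$ be non-negative, with integral one and with small support near the origin. Fix a unit vector $z_0 \in \R^{n-k}$, and define probability measures $F_\sigma$ by
$$
\pair{F_\sigma, \phi} = \int \varphi(y) \phi(y, \sigma z_0)\, dy, \quad 0 \le \sigma \le 2^{-i_0}.
$$
Here $i_0$ is so large that they are all supported in $U_0$. Set
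$$
E_* = \supp(\varphi) \times \left( \{0\} \cup \{2^{-i} z_0;\ i \ge i_0\} \right).
$$
An interval of length $2R$ contains at most $C \log(2R/r)$ of the numbers $2^{-i}$ that exceed $r$. This proves (i).

Fix $J \ge 1$. Let $\mathcal Y$ be the Fr\'echet space of those $F \in H^{-J-n}$, supported in $U_0$, for which all the seminorms $\sup_{\xi \notin W} (1+|\xi|)^l |\hat F(\xi)|$, $l \in \N$, are finite. If $F \in \mathcal Y$, then $\WF(F) \subset U_0 \times W$, and by propagation of singularities the trace of the corresponding wave is smooth near $\overline \Sigma$. By the closed graph theorem, $\Lambda$ is continuous from $\mathcal Y$ to the space $C^s(\Sigma)$ of functions with $s$ bounded continuous derivatives.

The Fourier transform of $\p_\sigma^J F_\sigma$ is bounded by $C |\hat \varphi(\eta)| |\zeta|^J$, so these derivatives form a bounded set in $\mathcal Y$. By the Hermite--Genocchi formula, so do the divided differences of $\sigma \mapsto F_\sigma$ of order $J$. For $h = 2^{-i}$, $i \ge i_0$, the divided difference at the nodes $h, h/2, \dots, h/2^J$ is $h^{-J} G_h$, where
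$$
G_h = \sum_{j=0}^J c_j F_{2^{-j} h}, \quad c_j = \prod_{l \ne j} (2^{-j} - 2^{-l})^{-1}.
$$
Hence $\norm{\Lambda G_h}_{C^s(\Sigma)} \le C_{J,s} h^J$.

The numbers $c_j$ are non-zero, independent of $h$, and sum to zero. Thus the positive and negative parts of $G_h$ have the same mass, which depends only on $J$. Let $f_h$ and $\tilde f_h$ be these parts divided by their mass. They are supported in $J+1$ parallel copies of $\supp(\varphi)$, and these form a $(k, C_* J)$-thin subset of $E_*$. Their supports are at distance at least $2^{-J} h / C$ from each other. Testing against $\min(1, d(\cdot, \supp(\tilde f_h)))$ gives $\norm{f_h - \tilde f_h}_\flat \ge h/C_J$.
\end{proof}

\end{document}
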